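\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp Variable Selection of a Sparse Submatrix in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N\times M$ matrix of independent Gaussian variables with unit variance has mean zero outside an unknown $n\times m$ submatrix and mean at least $a$ inside it. Butucea, Ingster and Suslina found the critical value $a^*$ for selecting this submatrix by exhaustive search. We find the critical value for polynomial-time selectors, with its exact constant. It has the form $\max(a^*,a_c)$.

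When $m^2/M$ is polynomially larger than both $1$ and $n^2/N$, we obtain $a_c^2=2r^*(M/m^2)\log N$, where $r^*$ is a rescaled copy of Ingster's detection boundary for sparse vectors. For a square submatrix of a square matrix, with $n=N^\nu$ and $1/2<\nu<1$, we obtain $a_c^2=N/(en^2)$.

The upper bounds are unconditional and uniform over the unknown means. The lower bounds are average-case reductions, from the partite planted biclique conjecture in the first case and from a planted sparse vector hypothesis in the second. Neither assumption contains a sharp constant.
\end{abstract}

\noindent{\bf Keywords:} average-case reduction, computational lower bounds, minimax risk, planted clique, sharp selection bounds, submatrix localization.

\section{Introduction}

Consider the observations
\begin{equation}\label{mod}
Y_{ij}=s_{ij}+Z_{ij},\qquad i=1,\dots,N,\quad j=1,\dots,M,
\end{equation}
with independent standard Gaussian errors $Z_{ij}$. The class $\mathcal S_{nm,a}$ consists of the matrices $S=(s_{ij})$ that vanish outside a set $C_0=A_0\times B_0$, with $|A_0|=n$ and $|B_0|=m$, and are at least $a$ on $C_0$. A selector returns a set $\hat C=\hat A\times\hat B$ of the same shape. Its maximal risk is
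$$
R_{nm,a}(\hat C)=\sup_{S\in\mathcal S_{nm,a}}P_S(\hat C\ne C_0).
$$

Let $n,m\to\infty$ with $n/N\to0$ and $m/M\to0$, and put
\begin{multline*}
a^*=\max\bigg\{\frac{\sqrt{2\log n}+\sqrt{2\log(N-n)}}{\sqrt m},\ \frac{\sqrt{2\log m}+\sqrt{2\log(M-m)}}{\sqrt n},\\
\sqrt{\frac{2n\log(N/n)+2m\log(M/m)}{nm}}\bigg\}.
\end{multline*}
Butucea, Ingster and Suslina \cite{BIS} proved two statements. If $\liminf a/a^*>1$, the scan selector, which maximizes $\sum_{(i,j)\in C}Y_{ij}$ over all $n\times m$ submatrices $C$, has maximal risk tending to $0$. If $\limsup a/a^*<1$, every selector has maximal risk tending to $1$.

The scan selector examines $\binom Nn\binom Mm$ sets. Our goal is a result of the same precision for selectors that can be computed in polynomial time.

\bigskip

Computational lower bounds for \emph{detecting} the submatrix were derived from the planted clique conjecture by Ma and Wu \cite{MaWu}, and by Brennan, Bresler and Huleihel \cite{BBH}. Selection appears to be harder than detection. For square problems with $n\gg\sqrt N$, the conjecture going back to Chen and Xu \cite{CX} places its threshold at the order $\sqrt N/n$. Reductions reach this order in enlarged models, with dependent noise \cite{CLR} or with an adversary \cite{BB}. In the model with independent noise, Bresler and Jiang \cite{BJ} separated selection from detection by a reduction. Their bound is polynomially smaller than the conjectured threshold.

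Hajek, Wu and Xu \cite{HWX}, building on Deshpande and Montanari \cite{DM}, showed that message passing succeeds for $a^2n^2/N>1/e$ when the nonzero means are equal. They also treated rectangles with $n\asymp m$, and asked whether any efficient method works below $1/e$. Lower bounds for low-degree polynomials were proved by Schramm and Wein \cite{SW} and, with the constant $1/e$, by Sohn and Wein \cite{SoW}. See \cite{MW,FJSW} for related optimality results on message passing, and \cite{Li} for bounds derived from the low-degree heuristic. Sohn and Wein note that such sharp thresholds seem out of reach of current reductions.

We obtain sharp thresholds by reduction, so they apply to all efficient selectors. The threshold for unbalanced shapes appears to be new even as a conjecture. For balanced shapes we give a conditional answer to the question of \cite{HWX}, and we show that their constant is attainable when the means are unequal.

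Several ingredients come from earlier work. Gaussian conditioning on adaptive matrix--vector products is due to Bolthausen \cite{Bol}. Mapping a partite clique through a centered random design and completing the noise covariance follows \cite{BB,BJ}. Hiding a vector in the spectrum of a Gaussian matrix by means of a subspace is inspired by Bandeira, Kunisky and Wein \cite{BKW}.

\bigskip

Section~\ref{mres} states the results and compares selection with detection. Section~\ref{upb} constructs the selectors. Section~\ref{lowb} proves the lower bounds, by first removing the part of the signal that row and column statistics reveal and then simulating the rest.

\section{Main Results}\label{mres}

Throughout, $N\to\infty$, the ratio $\log M/\log N$ has a limit in $(0,\infty)$, the ratio $\log m/\log M$ has a limit in $(0,1)$, and
$$
\frac{\log n}{\log N}\to\nu\in(0,1),\qquad \frac{\log(m^2/M)}{\log N}\to\alpha .
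$$
Algorithms may be randomized and may depend on the parameters. They use real arithmetic, exact Gaussian sampling and standard linear algebra. We write w.h.p.\ for ``with probability tending to one''.

The \emph{unbalanced case} is $\alpha>\max(0,2\nu-1)$. Its mirror image is handled by transposing $Y$. In this case we set
\begin{equation}\label{acU}
a_c^2=2r^*\,\frac{M\log N}{m^2},\qquad
r^*=\begin{cases}
1-\nu,&\nu\le\alpha,\\
(\sqrt{1-\alpha}-\sqrt{\nu-\alpha})^2,&\alpha<\nu<(1+3\alpha)/4,\\
(1+\alpha)/2-\nu,&\text{otherwise}.
\end{cases}
\end{equation}
In the \emph{balanced case}, $\nu>1/2$ and both $M/N$ and $m/n$ have limits in $(0,\infty)$. Here we set
\begin{equation}\label{acB}
a_c^2=\max_{\gamma,\gamma'>0}\ \min\Big\{\gamma e^{-\gamma'}\frac M{m^2},\ \gamma'e^{-\gamma}\frac N{n^2}\Big\}.
\end{equation}
For $M=N$ and $m=n$, this equals $N/(en^2)$.

\begin{theorem}\label{ub}{\bf Upper bounds.}
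In both cases, for every $\eps>0$ there is a polynomial-time selector such that $R_{nm,a}(\hat C)\to0$ whenever $a\ge(1+\eps)\max(a^*,a_c)$.
\end{theorem}
The proof is in Section~\ref{upb}.

Our first assumption is the $k$-part bipartite planted clique conjecture of Brennan and Bresler \cite{BB}, in a form weakened by polynomial factors.

\begin{hypothesis}[Planted biclique]\label{H1}
Under $H_0$, a $kq\times J$ matrix $\Xi$ has independent uniform signs as entries. Its rows are divided into $k$ known parts of size $q$. Under $H_1$, one row from each part and a set of $h$ columns are chosen uniformly, and the entries at their intersections are set to $1$. Suppose that $kq$ and $J$ are polynomially related, and that $k\le(kq)^{1/2-\delta}$ and $h\le J^{1/2-\delta}$ for a fixed $\delta>0$. Then the sum of the two error probabilities of any polynomial-time test stays bounded away from $0$.
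\end{hypothesis}

Call a selector \emph{blind at level $a$} if $|\hat C\cap C_0|/(nm)\to0$ in probability when $C_0$ is uniformly distributed and $s_{ij}=a$ on $C_0$. The maximal risk of a blind selector tends to $1$.

\begin{theorem}\label{lbU}{\bf Lower bounds, unbalanced case.}
Assume Hypothesis~\ref{H1} and $\nu\ge\alpha$. If $\limsup a/a_c<1$, then every polynomial-time selector is blind at level $a$.
\end{theorem}
The proof is in Sections~\ref{sec:center} and~\ref{sec:U}.

Our second assumption concerns a sparse vector hidden in a random subspace, namely the column space of the sample matrix below.

\begin{hypothesis}[Planted sparse vector]\label{H2}
Fix $\beta\in(0,1/2)$. Let $K=d^{o(1)}$, let $\sigma=d^{-o(1)}$ lie in $(0,1/2)$, and let $p_b=d^{-\beta+o(1)}$ uniformly in $b\le K$. We observe $K$ groups, each of $d^{1+o(1)}$ vectors in $\R^d$. Under $H_0$ these are independent and standard Gaussian. Under $H_1$,
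$$
X_i=\big(\sqrt{1-\sigma^2}\,\zeta_i+\sigma z_i\big)\theta+(I-\theta\theta^\top)g_i .
$$
Here $\theta$ is uniform on the unit sphere, $z_i$ and $g_i$ are standard Gaussian, and in group $b$ the variable $\zeta_i$ is Bernoulli$(p_b)$ standardized to mean $0$ and variance $1$. All these variables are independent. Then the sum of the two error probabilities of any test with running time $\exp(d^{o(1)})$ stays bounded away from $0$.
\end{hypothesis}

\begin{theorem}\label{lbB}{\bf Lower bounds, balanced case.}
Assume Hypothesis~\ref{H2}. If $\limsup a/a_c<1$, then every selector with running time $\exp(N^{o(1)})$ is blind at level $a$.
\end{theorem}
The proof is in Sections~\ref{sec:center}, \ref{sec:sim} and~\ref{sec:B}.

If $\nu<\alpha$, then $a_c=o(a^*)$, and the lower bound of \cite{BIS} already matches Theorem~\ref{ub}. In both cases, therefore, under the corresponding hypothesis, \emph{the critical value for polynomial-time selection is $\max(a^*,a_c)$}.

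As an example, take $M=N$, $n=N^P$ and $m=N^Q$, with $0<P\le Q<1$ and $Q>1/2$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c}
Shape & Square of the polynomial-time critical value\\ \hline
$P<2Q-1$ & $(a^*)^2$\\
$2Q-1<P<(3Q-1)/2$ & $2\big(\sqrt{2-2Q}-\sqrt{1+P-2Q}\big)^2\,N\log N/m^2$\\
$(3Q-1)/2\le P<Q$ & $2(Q-P)\,N\log N/m^2$\\
$P=Q$ & $N/(en^2)$
\end{tabular}
\end{center}
Two ranges are not covered. One is $\max(\alpha,2\nu-1)\le0$, the range of planted clique itself. The other consists of the shapes with $\alpha=2\nu-1$ that are not balanced in the sense above.

\subsection{Variable selection vs.\ detection}

The sum of all entries detects the submatrix when $a\gg\sqrt{NM}/(nm)$ \cite{BI}. For $\nu>1/2$ this level is polynomially smaller than $a_c$.

The constant $r^*$ does come from a detection problem, but a different one. The detection boundary for sparse vectors \cite{I97,DJ} is $\varrho(\beta)=\beta-1/2$ on $(1/2,3/4]$ and $\varrho(\beta)=(1-\sqrt{1-\beta})^2$ on $[3/4,1)$. For $\nu>\alpha$,
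$$
r^*=(1-\alpha)\,\varrho\Big(\frac{1-\nu}{1-\alpha}\Big).
$$
To logarithmic accuracy in the sizes, efficient selection thus becomes possible when the signal in a subsample of $a^2N$ row sums becomes detectable.

\subsection{On the planted sparse vector hypothesis}

With one group, Hypothesis~\ref{H2} is an instance of non-Gaussian component analysis; see \cite{DKS,MaoW,DKPP} for evidence of its hardness. Our version is stronger than the usual one, since it allows several densities and subexponential time. The noise $\sigma$ excludes lattice methods \cite{ZSWB}.

The usual low-degree calculation supports this version with a polynomial margin. The normalized Hermite coefficients $c_{i,r}$ of the law of $\ip{X_i}\theta$ vanish for $r=1,2$, and are $O\big((Cp_b^{-1/2})^{r-2}\big)$ for $r\ge3$. The squared norm of the degree-$D$ likelihood ratio is the expectation of the degree-$D$ part of $\prod_i(1+\sum_rc_{i,r}^2t^r)$, where $t=\ip\theta{\theta'}$ for two independent directions. Since $0\le Et^j\le(D/d)^{j/2}$ for $j\le D$, this norm is at most $\exp\{d^{1+\beta+o(1)}(D/d)^{3/2}\}\to1$ for $D=d^\delta$ and $\delta<(1-2\beta)/3$. This is only evidence, since general forms of the low-degree conjecture fail \cite{Mao}.

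\section{Upper bounds}\label{upb}

The classes $\mathcal S_{nm,a}$ decrease with $a$, so we may take $a=(1+\eps)\max(a^*,a_c)$. All estimates below are uniform over the class.

It suffices to compute a polynomial-size list of row sets that contains $A_0$ w.h.p. Indeed, complete each listed set of $n$ rows by the $m$ columns with the largest sums over those rows, and output the resulting submatrix with the largest total. By the upper bound of \cite{BIS}, $C_0$ has the largest total among all submatrices w.h.p., so the output is $C_0$.

Given weights $\omega_j$ with $\sum_j\omega_j\le1$, we can split $Y$ into independent \emph{copies} $\sqrt{\omega_j}\,S+Z^{(j)}$, by adjoining matrices of pure noise and rotating. Suppose that a set $\hat A$ contains $n'$ rows of $A_0$ and is independent of a copy of weight $\omega$. Sum the rows of this copy over $\hat A$ and divide by $|\hat A|^{1/2}$. The resulting column scores are independent Gaussian variables of unit variance. Their means vanish outside $B_0$ and are at least $\sqrt\gamma$ on $B_0$, where
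\begin{equation}\label{strength}
\gamma=\omega a^2n'^2/|\hat A|.
\end{equation}
We call $\gamma$ the \emph{strength} of the scores. The same applies with rows and columns exchanged.

\subsection{Unbalanced case}

Take three copies of weights $1-2\omega,\omega,\omega$. For small $\omega$, the row sums of the first copy have strength at least $2r\log N$, with a fixed $r>r^*$. Let $\hat A$ consist of the rows whose score exceeds $\sqrt{2t\log N}$. We claim that, for a suitable $t$, the column scores computed from $\hat A$ and the second copy have strength at least $c\log N$ w.h.p., for some $c>0$.

If $\nu\le\alpha$, take $1-\nu<t<r$. Then $|\hat A\,\triangle\,A_0|=o(n)$ w.h.p. The strength is $(1+o(1))\omega a^2n$, and the claim follows from $a\ge a^*$.

If $\nu>\alpha$, take $t=\min(4r^*,1-\alpha)$, so that $t>r^*$. Put $p^*=\nu-(\sqrt t-\sqrt{r^*})^2$. In each of the last two lines of \eqref{acU}, direct substitution gives
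$$
p^*\ge\alpha,\qquad 2p^*-(1-t)=\alpha .
$$
Since $r>r^*$, the Gaussian tail estimate and binomial concentration show that, w.h.p., $\hat A$ contains $n'\ge N^{p}$ rows of $A_0$ for a fixed $p>p^*$. It contains at most $N^{1-t+o(1)}$ other rows. Since $a^2\ge N^{-\alpha-o(1)}$, the strength \eqref{strength} is at least
$$
N^{-\alpha-o(1)}\min\{N^{p},\,N^{2p-(1-t)}\},
$$
which grows polynomially. This proves the claim.

Now keep the columns whose score exceeds $\frac12\sqrt{c\log N}$. W.h.p.\ they include half of $B_0$ and number at most $MN^{-c'}$, for some $c'>0$. The row scores computed from these columns and the third copy have strength at least $\omega a^2m^2N^{c'}/(4M)\gg\log N$. Hence the $n$ largest row scores identify $A_0$ w.h.p. \qed

\subsection{Balanced case}

Take a first copy of weight $1-\omega$, where $(1-\omega)(1+\eps)>1$, and denote it again by $Y=S+Z$. Let $\lambda$ and $\lambda'$ be the limits of $(1-\omega)a^2n^2/N$ and $(1-\omega)a^2m^2/M$. The alternating recursion
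\begin{equation}\label{rec}
\gamma\leftarrow\lambda'e^{\gamma'},\qquad \gamma'\leftarrow\lambda e^{\gamma},
\end{equation}
started at zero, is increasing. It diverges, since a finite limit would contradict \eqref{acB}.

We multiply $Y$ and $Y^\top$ in turn by unit vectors with positive entries, for a bounded number of steps, starting from the constant vector in $\R^M$. We describe the $t$-th product $Yf$; products with $Y^\top$ are treated in the same way.

Let $e'_1,\dots,e'_t$ be the Gram--Schmidt basis of the vectors used so far with $Y$, extended arbitrarily in case of linear dependence. Thus $f=\sum_rx_re'_r$ with $\|x\|=1$. Let $P_r$ project on the span of the vectors used with $Y^\top$ before $e'_r$ was introduced. With auxiliary standard Gaussian vectors $\tilde g_r$, put
$$
g_r=(I-P_r)Ze'_r+P_r\tilde g_r .
$$
The vector $Zf-\sum_rx_rg_r$ lies in the range of $P_t$ and has norm $O(\sqrt N)$ w.h.p. Round its coordinates in the Gram--Schmidt basis of that range to integers, and subtract the rounded vector from $Yf$. This gives the score
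$$
y=Sf+\sum_rx_rg_r+\Delta,\qquad\|\Delta\|\le\sqrt t .
$$
The rounded vectors are unknown. There are only polynomially many possibilities for all of them together, and we try each one. Consider the run with the correct choices. Each new multiplier is a function of $S$, the auxiliary vectors and the earlier products with $Z$. By Gaussian conditioning, the $g_r$ are therefore independent standard Gaussian vectors.

Suppose that $Sf\ge\sqrt\gamma$ on $A_0$. Let the next multiplier be proportional to $\psi(y)$, where $\psi(z)=\min(e^{\sqrt\gamma z},R)$ acts entrywise. This function is positive, bounded, increasing and Lipschitz, and $n=o(N)$. The law of large numbers, applied uniformly over unit vectors $x$, gives
$$
\frac1N\|\psi(y)\|^2=E\psi(z)^2+o_P(1),\qquad
\frac1n\sum_{i\in A_0}\psi(y_i)\ge E\psi(\sqrt\gamma+z)-o_P(1),
$$
with $z$ standard Gaussian. So the next mean vector is w.h.p.\ at least $\sqrt{\gamma'}$ on $B_0$, for any fixed
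$$
\gamma'<\lambda\,\{E\psi(\sqrt\gamma+z)\}^2/E\psi(z)^2 .
$$
The right side tends to $\lambda e^\gamma$ as $R\to\infty$. We can thus follow \eqref{rec} until $\gamma$ exceeds any given constant. For any constant $h$, thresholding at $\sqrt\gamma/2$ then gives w.h.p.\ a set of at most $N/(4h)$ rows that contains half of $A_0$.

We finish with fresh copies of weights $\omega2^{-j}$, $j\ge1$, alternating between rows and columns. Suppose that the current set contains half of the planted indices on its side and at most a fraction $1/(4^jh)$ of all indices on that side. By \eqref{strength}, the next scores have strength at least $c2^jh$, where $c>0$ does not depend on $h$ or $j$. Threshold them at $\frac12\sqrt{c2^jh}$. An index that is not planted is kept with probability at most $\exp(-c2^jh/8)$.

If $h$ is large and $j=O(\log\log N)$, the new set has the same property for $j+1$, except with probability $\exp(-N^{c'})$. After $O(\log\log N)$ steps the row scores have strength at least $\log^2N$, and the $n$ largest identify $A_0$ w.h.p. \qed

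\section{Lower bounds}\label{lowb}

Suppose that a selector is not blind. Along a subsequence, there is then $c>0$ such that
\begin{equation}\label{useful}
P(|\hat C\cap C_0|\ge cnm)\ge c .
\end{equation}
By rescaling and adding noise, we may assume that this holds at a level $a_0=(1-\eps_0)a_c$ with fixed $\eps_0\in(0,1)$. By permuting rows and columns at random, we may assume that it holds for every $C_0$. We will construct a test whose error probabilities both tend to $0$.

Fix $\eps>0$, small in terms of $\eps_0$. From now on,
$$
a=\sqrt{1+3\eps}\;a_0,\qquad\rho=(1+\eps)n/N,\qquad\rho'=(1+\eps)m/M .
$$
The vectors $u\in\{0,1\}^N$ and $v\in\{0,1\}^M$ have independent Bernoulli$(\rho)$ and Bernoulli$(\rho')$ coordinates, respectively.

\subsection{Centering the signal}\label{sec:center}

The reduction will generate its own side information about $u$ and $v$. For a fixed $T$ and deterministic, positive, polynomially bounded numbers $\gamma_t,\gamma'_t$, let
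$$
y_t=\sqrt{\gamma_t}\,u+g_t,\qquad y'_t=\sqrt{\gamma'_t}\,v+g'_t,\qquad t=0,\dots,T,
$$
with independent standard Gaussian noise vectors. Let $e_1,\dots,e_T\in\R^N$ and $e'_1,\dots,e'_T\in\R^M$ be orthonormal families, where $e_t$ and $e'_t$ are computed from the observations of index less than $t$. Let $Q_t$ project on the orthogonal complement of $e_1,\dots,e_t$, put $Q=Q_T$, and define $Q'_t,Q'$ likewise.

The side information $\F$ consists of these observations and possibly further data. Put $\bar u=E[u\mid\F]$ and $\bar v=E[v\mid\F]$. We will require that, w.h.p.,
\begin{equation}\label{cond}
\begin{aligned}
a^2\ip v{e'_t}^2&\le\gamma_t,& a^2\ip u{e_t}^2&\le\gamma'_t\qquad(1\le t\le T),\\
a^2\|Q'\bar v\|^2&\le\eps\gamma_0/4,\qquad& a^2\|Q\bar u\|^2&\le\eps\gamma'_0/4 .
\end{aligned}
\end{equation}

\begin{proposition}\label{center}
Assume \eqref{useful} and \eqref{cond}. Suppose that we are given $\F$, $\bar u$, $\bar v$ and
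\begin{equation}\label{Ybar}
\bar Y=a(u-\bar u)(v-\bar v)^\top+G .
\end{equation}
Suppose also that, for some $\T\ge1$ and some event $\mathcal G$ of probability tending to one, the measure $P(G\in\cdot\,,\ \mathcal G\mid u,v,\F)$ is at most $\T$ times the standard Gaussian measure. Then $(N\T)^{O(1)}$ operations and calls to the selector produce a list that w.h.p.\ contains an $n\times m$ set $\hat A\times\hat B$ with $\sum_{\hat A}u_i\ge cn$ and $\sum_{\hat B}v_j\ge cm$.
\end{proposition}

The proof uses the following lemma, which allows a direction to depend arbitrarily on the noise that it multiplies.

\begin{lemma}\label{mehler}
Let $g\in\R^N$ and $g'\in\R^M$ be independent standard Gaussian vectors. Let $f\in\R^N$ and $f'\in\R^M$ be arbitrary random vectors of norm at most $1/2$. With standard Gaussian matrices $G_2,G_3$ independent of everything else, put
$$
Z_2=gf'^\top+G_2(I-f'f'^\top)^{1/2},\qquad Z_3=fg'^\top+(I-ff^\top)^{1/2}G_3 .
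$$
Then the density of $(Z_2,Z_3)$ with respect to the standard Gaussian measure has second moment at most $4\sqrt{NM}$.
\end{lemma}

\begin{proof}
Let $K_\varrho$ be the density ratio of two standard Gaussian vectors with coordinatewise correlation $\varrho$, relative to an independent pair.

For fixed $f'$, a row $z$ of $Z_2$ has the conditional law of a standard Gaussian vector given that $\ip{f'}z+(1-\|f'\|^2)^{1/2}w=g_i$, where $w$ is an independent standard Gaussian variable. By Bayes' formula, the Gaussian inner product of the density ratios of $Z_2$ for the values $(g,f')$ and $(\tilde g,\tilde f')$ equals $K_{\ip{f'}{\tilde f'}}(g,\tilde g)$. The same holds for $Z_3$. Using tildes for an independent replica, the second moment is
$$
E\,K_{\ip{f'}{\tilde f'}}(g,\tilde g)\,K_{\ip f{\tilde f}}(g',\tilde g')
\le E\sup_{|\varrho|\le1/4}K_\varrho(g,\tilde g)\cdot E\sup_{|\varrho|\le1/4}K_\varrho(g',\tilde g').
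$$
The Fisher information for $\varrho$ is $(1+\varrho^2)/(1-\varrho^2)^2\le2$ per coordinate. By Cauchy--Schwarz, the first factor is at most $1+\int_{-1/4}^{1/4}E|\partial_\varrho K_\varrho|\,d\varrho\le2\sqrt N$. Likewise the second is at most $2\sqrt M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{center}]
\emph{Step 1: an auxiliary matrix.} Choose angles with $\cos\phi_t=a\ip v{e'_t}/\sqrt{\gamma_t}$, truncated to $[-1,1]$. With fresh Gaussian vectors $\tilde g_t$, put $\hat g_t=\cos\phi_t\,g_t+\sin\phi_t\,\tilde g_t$. Define $\phi'_t$ and $\hat g'_t$ symmetrically, and let
$$
Z_1=\sum_{t=1}^T\Big(Q_{t-1}\hat g_te_t'^\top+e_t\hat g_t'^\top Q'_t\Big)+QGQ' .
$$
Put $\Delta=Q\bar u$ and $\Delta'=Q'\bar v$. Define $Z_2,Z_3$ as in Lemma~\ref{mehler}, from $g_0$, $g'_0$ and
$$
f=a\Delta/\sqrt{\eps\gamma'_0},\qquad f'=a\Delta'/\sqrt{\eps\gamma_0},
$$
replacing either vector by zero if its norm exceeds $1/2$. Finally, set
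$$
Y^*=auv^\top+Z^*,\qquad Z^*=Z_1+\sqrt\eps\,(Z_2+Z_3).
$$

\emph{Step 2: the law of $Z^*$.} Condition on $(u,v)$, and suppose first that $G$ is standard Gaussian and independent of everything else. Given the variables of index less than $t$, the $t$-th summand of $Z_1$ is standard Gaussian on a subspace determined by those variables. These $T$ subspaces and the range of $G\mapsto QGQ'$ form an orthogonal decomposition of $\R^{N\times M}$. Successive conditioning in the characteristic function shows that $Z_1$ is standard Gaussian and independent of $(g_0,g'_0)$.

We can therefore apply Lemma~\ref{mehler} conditionally on $Z_1$, followed by Cauchy--Schwarz. Returning to the actual $G$ costs a factor $\T$. Let $\Pi$ be the law of a matrix with independent $\mathcal N(0,1+2\eps)$ entries. For every set $\mathcal E$,
\begin{equation}\label{dom}
P(Z^*\in\mathcal E,\ \mathcal G\mid u,v)\le2\T(NM)^{1/4}\,\Pi(\mathcal E)^{1/2}.
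\end{equation}

\emph{Step 3: approximating $Y^*$.} Let $\mathcal V$ be the tensor product of the span of $e_1,\dots,e_T,\Delta$ and the span of $e'_1,\dots,e'_T,\Delta'$. Modulo $\mathcal V$,
$$
uv^\top\equiv Q(u-\bar u)(v-\bar v)^\top Q'+\sum_t\big(\ip v{e'_t}ue_t'^\top+\ip u{e_t}e_tv^\top\big)+u\Delta'^\top+\Delta v^\top .
$$
On the event \eqref{cond}, it follows that
\begin{align*}
Y^*\equiv{}&Q\bar YQ'+\sum_t(\cos\phi_t\,y_t+\sin\phi_t\,\tilde g_t)e_t'^\top+\sum_te_t(\cos\phi'_t\,y'_t+\sin\phi'_t\,\tilde g'_t)^\top\\
&+\sqrt\eps\,\big\{y_0f'^\top+G_2(I-f'f'^\top)^{1/2}+fy_0'^\top+(I-ff^\top)^{1/2}G_3\big\}.
\end{align*}
The right side is known except for the $2T$ angles. The difference of the two sides has at most $(T+1)^2$ coordinates in an orthonormal basis of $\mathcal V$, and these are polynomially bounded w.h.p. Enumerating all the unknown numbers on a polynomially fine grid gives a polynomial-size family of matrices. W.h.p.\ one of them is within Frobenius distance $1$ of $Y^*$.

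\emph{Step 4: calling the selector.} For each matrix in this family and each pair $(j,j')$, do the following. Add independent noise of variance $\eps$, divide by $\sqrt{1+3\eps}$, overwrite the first $j$ rows and the first $j'$ columns with fresh standard Gaussian noise, and call the selector.

W.h.p.\ the supports of $u$ and $v$ have at least $n$ and $m$ elements. Then some pair $(j,j')$ leaves exactly $n$ planted rows and $m$ planted columns. Fix that pair. Let $F(z)$ be the probability that the output is as required when the input is $auv^\top+z$.

By \eqref{useful}, $\int F\,d\Pi\ge c$, and hence $\Pi(F\ge c/2)\ge c/2$. Let $\mathcal E$ be the set of matrices at distance more than $C\sqrt{\log(N\T)}$ from $\{F\ge c/2\}$. For a large constant $C$, Gaussian concentration makes the right side of \eqref{dom} tend to $0$. So $Z^*\notin\mathcal E$ w.h.p.

Let $\Phi$ be the standard Gaussian distribution function. Because of the added noise, the Neyman--Pearson lemma shows that $\Phi^{-1}\circ F$ is $\eps^{-1/2}$-Lipschitz. Thus $F\ge(N\T)^{-C'}$ within distance $1$ of the complement of $\mathcal E$. Repeating each call $(N\T)^{C'+1}$ times with fresh randomness completes the proof.
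\end{proof}

\subsection{Unbalanced case}\label{sec:U}

{\bf Proof of Theorem~\ref{lbU}.}

\emph{Side information.} Take $T=1$, $e_1=\one/\sqrt N$, $e'_1=\one/\sqrt M$, $\gamma_0=1$ and $\gamma_1=(1+\eps)a^2\rho'^2M$. For small $\eps$ we have $\gamma_0+\gamma_1\le2r\log N$, with a fixed $r<r^*$.

Let $L_i$ be the likelihood ratio of $u_i=1$ against $u_i=0$, given $y_0$ and $y_1$. Then $\bar u_i\le\min(1,2\rho L_i)$. For $0<\vartheta\le1$,
$$
E\|\bar u\|^2=N\rho\,E[\bar u_1\mid u_1=1]\le N\rho\,(2\rho)^\vartheta N^{r\vartheta(1+\vartheta)} .
$$
The exponent of $N$ on the right is
$$
\alpha+\vartheta(1+\vartheta)\Big\{r-\Big(\frac{1-\alpha}{1+\vartheta}-\frac{\nu-\alpha}\vartheta\Big)\Big\}+o(1).
$$
The supremum of the inner parenthesis over $\vartheta$ is $r^*$. Indeed, in the three lines of \eqref{acU}, take respectively $\vartheta\downarrow0$, $\vartheta=\sqrt{\nu-\alpha}/(\sqrt{1-\alpha}-\sqrt{\nu-\alpha})$ and $\vartheta=1$. Since $a^2=N^{-\alpha+o(1)}$, there is $\delta_0>0$ such that
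$$
a^2\rho^2N\le a^2E\|\bar u\|^2\le N^{-3\delta_0},\qquad a\le N^{-\delta_0}.
$$
Put $\gamma'_0=\gamma'_1=N^{-\delta_0}$. The same calculation for columns, with $\vartheta=1$, gives
$$
\operatorname{Var}(\bar v_j)\le\rho'^2\Big(\frac{e^{\gamma'_0+\gamma'_1}}{1-\rho'}-1\Big).
$$
Hence $a^2E\|\bar v-\rho'\one\|^2\to0$. Conditions \eqref{cond} now follow from Markov's inequality and the law of large numbers. Moreover, w.h.p.,
\begin{equation}\label{small}
a^2(1+\|\bar u\|)(1+\|\bar v\|)\le N^{-\delta_0+o(1)},\qquad\|\bar u\|^2=o(n),\qquad\|\bar v\|^2=o(m).
\end{equation}
The reduction samples $\F$ from its marginal law. The vectors $u$ and $v$ will be determined afterwards by the hidden biclique.

\emph{Gaussian statistics from the biclique.} Let $N_0=\max(N,M)$ and fix a small $\delta>0$. Take $q=\lceil N_0^\delta\rceil$ and $k_0=\lceil N_0^{\delta-\delta^2}\rceil$, and let $k$ be a large constant multiple of $k_0$. Let $D$ be the number of nonempty sets $I$ of at most $2/\delta$ rows of $\Xi$. Take $J=(DN_0)^4$ and $h=\lceil\sqrt J\,N_0^{-\delta}\rceil$. Hypothesis~\ref{H1} applies to these parameters.

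Put $x_I=1$ if all rows in $I$ are planted, and $x_I=0$ otherwise. Under $H_0$, all $x_I$ are zero. With fresh standard Gaussian variables $z_I$, compute
$$
R_I=\frac1{\sqrt2}\Big(\frac1{\sqrt J}\sum_{l=1}^J\prod_{i\in I}\Xi_{il}+z_I\Big).
$$
Given the planted rows, the vector $(R_I)$ is within total variation distance $o(1)$ of independent variables $\mathcal N(\tau x_I,1)$, where $\tau=h/\sqrt{2J}$.

To see this, note that an unplanted column contributes a vector $(\prod_{i\in I}\Xi_{il})_I$ with mean zero, identity covariance and norm $\sqrt D$. An indicator function smoothed by the noise $(z_I)$ has first three directional derivatives bounded by an absolute constant. Lindeberg's replacement of these columns by Gaussian vectors therefore costs $O(D^{3/2}/\sqrt J)$. A planted column has mean $(x_I)$, and replacing the fluctuations of all planted columns by Gaussian ones costs $O(\sqrt{Dh/J})$. Both errors tend to zero. We treat the $R_I$ as exactly Gaussian from now on.

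\emph{A design for any Bernoulli profile.} Given $p\in[0,1]^N$, we construct a random matrix $U$ whose columns $U_I$ are indexed by sets of at most $1/\delta$ rows of $\Xi$. It will have two properties. First, under $H_1$, the vector $p+\sum_Ix_IU_I$ has independent Bernoulli$(p_i)$ coordinates. Second, w.h.p.,
\begin{equation}\label{normU}
\|U\|^2\le N_0^{3\delta}(1+\|p\|).
\end{equation}

Let $j_0=\lceil1/\delta\rceil$. For $0\le j<j_0$, class $j$ consists of the indices with $q^{-j-1}<p_i\le q^{-j}$. Class $j_0$ contains the remaining indices. The size $N_{(j)}$ of class $j$ satisfies $N_{(j)}^{1/2}q^{-j}\le1+q\|p\|$.

For a nonempty class, let $\ell\ge1$ be minimal with $q^\ell\ge N_{(j)}^{1/2}$; then $\ell\le1/\delta$. Reserve for this class $\ell$ disjoint collections of $k_0$ parts each. Divide the class as evenly as possible into $k_0^\ell$ groups, one for each choice of a part from every collection. Each group has $O(N_0^\delta N_{(j)}^{1/2})$ indices.

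For a given group, there are $q^\ell\le qN_{(j)}^{1/2}$ sets $I$ with one row in each of its $\ell$ parts. Under $H_1$, exactly one of them has $x_I=1$. For each such $I$, let $U_I$ be supported on the group, with independent entries distributed as Bernoulli$(p_i)-p_i$. The first property follows.

The matrix $U$ is block diagonal. By the matrix Bernstein inequality \cite{Tropp}, w.h.p.\ every block of class $j$ has squared norm $O\big((1+N_0^\delta N_{(j)}^{1/2}q^{-j})\log^2N_0\big)$. This gives \eqref{normU}.

\emph{The test.} Construct $U$ from $p=\bar u$. Construct $U'$ from $p=\bar v$, independently and using different parts. Under $H_1$, define
$$
u=\bar u+\sum_Ix_IU_I,\qquad v=\bar v+\sum_{I'}x_{I'}U'_{I'} .
$$
Then $(u,v,\F)$ has the required joint law.

The sets $I\cup I'$ are distinct, so the matrix $\mathsf R=(R_{I\cup I'})$ has independent entries with means $\tau x_Ix_{I'}$. Given the designs and the planted rows, $\sqrt2\,(a/\tau)\,U\mathsf RU'^\top$ is Gaussian with mean $\sqrt2\,a(u-\bar u)(v-\bar v)^\top$. Its covariance is known. By \eqref{small} and \eqref{normU}, the norm of this covariance is w.h.p.\ at most $N_0^{8\delta}N^{-\delta_0+o(1)}$, which is less than $1$ for small $\delta$.

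Add independent Gaussian noise to complete the covariance to the identity, and split the result into two copies $\bar Y,\bar Y'$ of weight $1/2$. Up to total variation $o(1)$, under $H_1$ both have the form \eqref{Ybar} with independent standard noise. Under $H_0$ both are pure noise.

Apply Proposition~\ref{center} to $\bar Y$, with $\T=1$. Reject $H_0$ if some listed set satisfies
$$
(nm)^{-1/2}\sum_{\hat A\times\hat B}\bar Y'_{ij}>\log N .
$$
Under $H_0$, the list has polynomial size and is independent of $\bar Y'$, so rejection has probability $o(1)$. Under $H_1$, \eqref{small} and Cauchy--Schwarz give $\sum_{\hat A}\bar u_i=o(n)$ and $\sum_{\hat B}\bar v_j=o(m)$. So, w.h.p., one of the statistics has conditional mean at least $c^2a\sqrt{nm}/4$. This grows polynomially, because $\nu\ge\alpha$. The test contradicts Hypothesis~\ref{H1}. \qed

\subsection{Simulating a spiked matrix from a subspace}\label{sec:sim}

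In the balanced case, the centered problem is only a constant factor below its own spectral threshold. We need a simulation that works up to that threshold.

Let $\log\bar N\le\kappa=\bar N^{o(1)}$. Divide $\bar N$ coordinates into $K\le\kappa$ blocks of sizes $N_b\ge\bar N/\kappa$. Let $\Gamma$ be a symmetric matrix with zero diagonal that is constant on each pair of blocks, and assume
\begin{equation}\label{profile}
0\le\Gamma_{ij}\le\kappa/\bar N,\qquad\|\Gamma\|\le1-1/\kappa .
\end{equation}
Let $W$ be symmetric, with independent entries $W_{ij}\sim\mathcal N(0,\Gamma_{ij})$ for $i\le j$. Let $\mathbb S$ be the set of vectors $x$ with $\|x_b\|^2=N_b$ in every block. For $x\in\mathbb S$, let $P_x$ be the law of $H=(\Gamma_{ij}x_ix_j)_{ij}+W$. Let $\mu$ be the uniform mixture of the laws $P_x$.

Put $\Lambda=\diag(\one+\Gamma\one)$, and write $\tr_b$ for the trace over block $b$. In this subsection, $C$ denotes absolute constants that may change from line to line.

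\begin{lemma}\label{spec}
Under $\mu$, w.h.p.\ the matrix $\Sigma=(\Lambda-H)^{-1}$ satisfies
\begin{equation}\label{good}
\kappa^{-C}I\preceq\Sigma\preceq\kappa^CI,\qquad\max_b|\tr_b\Sigma-N_b|\le\sqrt{\bar N}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Positivity of $\Lambda-W$.} Consider unit vectors $y$ with fixed block norms $r_b$. Put $\beta_b=\sum_{b'}\Gamma_{bb'}r_{b'}^2$, where $\Gamma_{bb'}$ is the common value on a pair of blocks. For two such vectors, write $o_b=\ip{y_b}{y'_b}$. Since $(r_b^2-o_b)(r_{b'}^2-o_{b'})\ge0$,
$$
E(y^\top Wy-y'^\top Wy')^2=4\sum_{b,b'}\Gamma_{bb'}(r_b^2r_{b'}^2-o_bo_{b'})\le4\sum_b\beta_b\|y_b-y'_b\|^2 .
$$
By the Sudakov--Fernique inequality, for any positive vector $z$ that is constant on blocks,
$$
E\max_yy^\top Wy\le2\sum_br_b\sqrt{N_b\beta_b}\le\sum_br_b^2\{1/z_b+(\Gamma z)_b\}.
$$
Take $z=\one+\tau w$, with $w=(I-\Gamma)^{-1}\one$ and $\tau=1/(8\kappa^4)$. By \eqref{profile}, $1\le w_i\le2\kappa^2$. Therefore
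$$
1/z_i+(\Gamma z)_i-\Lambda_{ii}\le-\tau+\tau^2w_i^2\le-\tau/2 .
$$
The maximum over $y$ is a $\sqrt{2\kappa/\bar N}$-Lipschitz function of the standardized entries of $W$. Gaussian concentration, a union bound over a net of $\bar N^{CK}$ choices of the $r_b$, and the symmetry $W\mapsto-W$ give
$$
\kappa^{-C}I\preceq\Lambda-W\preceq\kappa^CI,
$$
except with probability $\exp(-\bar N\kappa^{-C})$.

\emph{Block traces.} For $0\le t\le1$, let $\mathcal R=(\Lambda-W+(t+\mathrm i\bar N^{-2})I)^{-1}$. Let $q(t)$ be the vector that equals $\operatorname{Re}E\tr_b\mathcal R/N_b$ on block $b$. The resolvent always has norm at most $\bar N^2$, so the exceptional event above is negligible in expectations. The Gaussian Poincar\'e inequality gives $\operatorname{Var}(\tr_b\mathcal R)\le\kappa^C$. Gaussian integration by parts gives
$$
E(W\mathcal R)_{ii}=\sum_j\Gamma_{ij}E(\mathcal R_{ii}\mathcal R_{jj}+\mathcal R_{ij}^2).
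$$
Averaging the resolvent identity over each block, we obtain $q_i\{\Lambda_{ii}+t-(\Gamma q)_i\}=1+O(\kappa^C/\bar N)$. Equivalently, coordinatewise,
$$
(I-\diag(q)\Gamma)(\one-q)=tq+O(\kappa^C/\bar N).
$$
We have $q\ge0$. As long as $q\le1+1/(2\kappa)$, the matrix on the left has an entrywise nonnegative inverse with row sums at most $\kappa^C$, by \eqref{profile}. In that range the equation improves the bound to $q\le1+\kappa^C/\bar N$.

The weaker bound holds at $t=1$, so by continuity the stronger one holds on all of $[0,1]$. At $t=0$ the equation then gives $q=\one+O(\kappa^C/\bar N)$. Thus $\Sigma_0=(\Lambda-W)^{-1}$ satisfies $\max_b|\tr_b\Sigma_0-N_b|\le\bar N^{1/4}$ w.h.p.

\emph{Adding the signal.} Write $H-W=V\tilde\Gamma V^\top$, where $V$ has the $K$ orthonormal columns $x_b/\sqrt{N_b}$ and $\|\tilde\Gamma\|=\|\Gamma\|$. Given $W$ as above, the entries of $V^\top\Sigma_0V$ have means $1_{b=b'}\tr_b\Sigma_0/N_b$ and variances at most $\kappa^C/\bar N$. So $\|V^\top\Sigma_0V\|\le1+\bar N^{-1/4}$ w.h.p. It follows that
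$$
(2\kappa)^{-1}(\Lambda-W)\preceq\Lambda-H\preceq2(\Lambda-W).
$$
Finally, $\Sigma-\Sigma_0$ has rank at most $K$ and norm at most $\kappa^C$, which proves \eqref{good}.
\end{proof}

\begin{proposition}\label{sim}
There is an absolute constant $C_0\ge2$ with the following property. Let $d=\bar N^{1-o(1)}$ satisfy $d\le\bar N\kappa^{-C_0}$. Let $\mathsf c,\mathsf s,\mathsf d$ be known positive diagonal matrices that are constant on blocks, with $\mathsf c^2+\mathsf s^2=I$ and $\|\mathsf s\|,\|\mathsf d-I\|\le\kappa^{-C_0}$. Suppose that we observe the $\bar N\times d$ matrix
$$
X=\xi\theta^\top+\mathsf d\,G_0(I-\theta\theta^\top),\qquad\xi=\mathsf cx+\mathsf sz,
$$
where $x\in\mathbb S$ and the unit vector $\theta$ are unknown, and $z,G_0$ are independent and standard Gaussian. Then we can compute in polynomial time a matrix $\hat H$ such that
$$
P(\hat H\in\cdot\,,\ \mathcal G)\le\exp(\kappa^C)\,P_x ,
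$$
for an event $\mathcal G$ whose probability tends to one uniformly in $x$ and $\theta$.
\end{proposition}

\begin{proof}
\emph{Construction.} Draw $H\sim\mu$ independently of $X$. If \eqref{good} fails, or if a later step is undefined, output zero. Put
$$
\Sigma'=\mathsf c^{-1}(\Sigma-\mathsf s^2)\mathsf c^{-1}.
$$
For some $\eta=\kappa^{-C}$ and large $C_0$, we have $\Sigma'\succeq2\eta I$ and $\tr_b\Sigma'=N_b+O(\sqrt{\bar N})$.

Draw a matrix $\tilde X$ with $d$ independent $\mathcal N(0,\Sigma'-\eta I)$ columns, and a standard Gaussian matrix $G'$ of the same size. In block $b$, let $\Pi_b$ project on the column space of $\tilde X_b$. Define
$$
X^0_b=\tilde X_b+\sqrt\eta\,\Pi_bG'_b,\qquad
X'_b=X^0_b+F_b\big(X_b^\top X_b-X_b^{0\top}X^0_b\big)^{1/2},
$$
where $F_b$ is a uniformly random isometry from $\R^d$ into the kernel of $\Pi_b$. For large $C_0$, the standard bounds on singular values of Gaussian matrices give, w.h.p.\ in all blocks,
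$$
X_b^\top X_b\succeq(1-\eta/4)N_bI,\qquad X_b^{0\top}X_b^0\preceq(1-\eta/2)N_bI .
$$
So the square roots exist.

By construction, $X'_b$ and $X_b$ have the same Gram matrix. Choose $O$ uniformly among the block diagonal orthogonal matrices with $OX'=X$, and output $\hat H=OHO^\top$.

\emph{Comparison with a Gaussian vector.} Let $\xi'=X'\theta$ and $\xi^\circ=(\tilde X+\sqrt\eta\,G')\theta$. Given $H$, the vector $\xi^\circ$ has law $\mathcal N(0,\Sigma')$. Given $(H,\tilde X,X^0)$, the blocks of both $\xi'$ and $\xi^\circ$ have the form
$$
X^0_b\theta+\sqrt{r_b}\,\omega_b ,
$$
where the $\omega_b$ are independent uniform unit vectors in the kernels of the $\Pi_b$, independent of the $r_b$. For $\xi'$ we have $r_b=\|\xi_b\|^2-\|X^0_b\theta\|^2$. For $\xi^\circ$ the radii are independent variables $r_b^\circ\sim\eta\chi^2_{N_b-d}$.

Let $\mathcal G$ be the event that the construction succeeds and that $|r_b-\eta(N_b-d)|\le\kappa^C\sqrt{\bar N}$ for all $b$. Note that $r_b-r_b^\circ=\|\xi_b\|^2-\|\xi_b^\circ\|^2$. So \eqref{good} and Chebyshev's inequality give $P(\mathcal G)\to1$ for large $C$. On this range of radii, the joint density of the $r_b^\circ$ is at least $\exp(-\kappa^C)$.

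Now consider the reference experiment in which $\xi$ is standard Gaussian and the rest of $X$ is unchanged. There the $r_b$ have conditional joint density at most $1$. Write $\varphi_\Sigma$ for the density of $\mathcal N(0,\Sigma)$, and $\mu'$ for the restriction of $\mu$ to \eqref{good}. On $\mathcal G$, the law of $(H,\xi')$ is then at most
\begin{equation}\label{ref}
\exp(\kappa^C)\,\mu'(dH)\,\varphi_{\Sigma'}(\xi')\,d\xi' .
\end{equation}
In the reference experiment, the law of $X$ is invariant under block rotations, and $(H,X',\mathcal G)$ depends on $X$ only through the Gram matrices. Hence $O$ is Haar distributed and independent of $(H,X',\mathcal G)$. The measure \eqref{ref} is also invariant under block rotations. It therefore bounds the law of $(\hat H,\xi)=(OHO^\top,O\xi')$ on $\mathcal G$.

The actual experiment has density
$$
\frac{\varphi_{\mathsf s^2}(\xi-\mathsf cx)}{\varphi_I(\xi)}=\frac{\varphi_{\mathsf s^2}(x-\mathsf c\xi)}{\varphi_I(x)}
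$$
with respect to the reference experiment. Integrate over $\xi$ and use $\mathsf c\Sigma'\mathsf c+\mathsf s^2=\Sigma$. The actual law of $\hat H$ on $\mathcal G$ is thus at most
\begin{equation}\label{act}
\exp(\kappa^C)\,\mu'(dH)\,\varphi_\Sigma(x)/\varphi_I(x).
\end{equation}

\emph{Identification of the law.} As functions of $x\in\mathbb S$, both $\varphi_\Sigma(x)/\varphi_I(x)$ and $(dP_x/d\mu)(H)$ are proportional to $\exp(x^\top Hx/2)$. The second function has average $1$ over $\mathbb S$. The average of the first is $p_\Sigma/p_I$, where $p_\Sigma$ denotes the density of the vector of squared block norms under $\mathcal N(0,\Sigma)$ at the point $(N_b)_b$.

Since $\Sigma\succeq\eta I$, this vector contains independent summands $\eta\chi^2_{N_b-1}$, and so $p_\Sigma\le1$. Also $p_I\ge\bar N^{-K}$. Hence \eqref{act} is at most $\exp(\kappa^C)P_x(dH)$.
\end{proof}

\subsection{Balanced case}\label{sec:B}

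{\bf Proof of Theorem~\ref{lbB}.}

\emph{Side information.} Let $\lambda,\lambda'$ be the limits of $a^2\rho^2N$ and $a^2\rho'^2M$. Let $(\gamma,\gamma')$ be a maximizer in \eqref{acB} for the limiting shape. Then $\gamma\gamma'\le1$, since otherwise a suitable small decrease of both variables would increase both terms of the minimum. For small $\eps$ and small $\gamma_0=\gamma'_0>0$,
\begin{equation}\label{sub}
\gamma_0+(1+\eps)\lambda'e^{\gamma'}\le\gamma,\qquad\gamma_0+(1+\eps)\lambda e^\gamma\le\gamma' .
\end{equation}
Define the partial sums $\bar\gamma_t=\gamma_0+\dots+\gamma_t$ and $\bar\gamma'_t=\gamma'_0+\dots+\gamma'_t$ by
$$
\bar\gamma_t=\gamma_0+(1+\eps)\lambda'e^{\bar\gamma'_{t-1}},\qquad
\bar\gamma'_t=\gamma_0+(1+\eps)\lambda e^{\bar\gamma_{t-1}},\qquad t\ge1 .
$$
These sequences increase strictly. By \eqref{sub}, they are bounded by $\gamma$ and $\gamma'$.

We describe the construction for rows; columns are symmetric. Let $L_t\in\R^N$ be the vector of likelihood ratios of $u_i=1$ against $u_i=0$, given $y_0,\dots,y_t$. Obtain $e_1,\dots,e_T$ from $L_0,\dots,L_{T-1}$ by Gram--Schmidt. Since $\rho\to0$, the law of large numbers gives, in probability,
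$$
\ip{L_r}{L_t}/N\to e^{\bar\gamma_{\min(r,t)}},\qquad\ip u{L_t}/(\rho N)\to e^{\bar\gamma_t}.
$$
With the convention $e^{\bar\gamma_{-1}}=0$, it follows that
$$
a^2\ip u{e_t}^2\to\lambda\big(e^{\bar\gamma_{t-1}}-e^{\bar\gamma_{t-2}}\big)=\gamma'_t/(1+\eps).
$$
This proves the first line of \eqref{cond}.

\emph{Rounding the posterior.} Proposition~\ref{sim} requires few blocks, all of them large, whereas the likelihood ratios are unbounded. Revealing even a small constant fraction of the planted rows would violate \eqref{cond}. We instead round the posterior upwards, by revealing rows that are not planted.

Fix a small constant $\eta>0$ and put $\ell=\log N$. Let $w_1=\eta$ and $w_{b+1}=(1+\eta)w_b$, until the first value exceeding $\exp(\ell^{2/5})$. Append one last value $w_*=\exp(\ell^{2/3})$.

Suppose that $L=L_{T,i}\le w_*$, and let $w_b$ be the smallest grid value with $w_b\ge L$. Retain row $i$ in block $b$ with probability $1$ if $u_i=1$, and with probability $L/w_b$ if $u_i=0$. Reveal $u_i$ for every row that is not retained, including those with $L>w_*$. Add the block labels and the revealed values to $\F$. Given $\F$, the retained coordinates are independent, and in block $b$ they are Bernoulli$(p_b)$ with
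$$
\frac{p_b}{1-p_b}=\frac\rho{1-\rho}\,w_b .
$$

Given either value of $u_i$, the variable $\log L$ is Gaussian with fixed parameters. This has three consequences.
\begin{enumerate}
\item We have $P(L>w_*)\le\exp(-c'\ell^{4/3})$, so w.h.p.\ all planted rows are retained.
\item Every block has probability at least $\exp(-C\ell^{4/5})$, and there are $O(\ell^{2/5})$ blocks.
\item For every fixed $j$, we have $w_*^j\,P(L>\exp(\ell^{2/5})\mid u_i)\to0$.
\end{enumerate}
Put $\hat L_i=w_b$ on block $b$, and $\hat L_i=0$ on revealed rows. By the first fact, w.h.p.\ $\bar u_i=(1+o(1))\rho\hat L_i$ uniformly in $i$. By the third, all fixed moments of $\hat L_i$ are bounded.

Given $u_i=0$ and $L\le w_*$, the variable $\hat L_i$ has mean $L$ and variance $L(w_b-L)$. Outside the last block, $w_b-L\le\eta(1+L)$. Consequently,
\begin{equation}\label{round}
\|\hat L-L_T\|^2/N\le\eta(1+e^\gamma)+o_P(1),\qquad
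\|\hat L\|^2/N\le e^\gamma+\eta(1+e^\gamma)+o_P(1).
\end{equation}
Since $QL_{T-1}=0$,
$$
a^2\|Q\bar u\|^2\le a^2\|\bar u-\rho L_{T-1}\|^2\le2\lambda\big\{\eta(1+e^\gamma)+e^{\bar\gamma_T}-e^{\bar\gamma_{T-1}}\big\}+o_P(1).
$$
Choosing $T$ large and $\eta$ small proves the second line of \eqref{cond}.

\emph{The centered matrix.} Let $\kappa=\exp(\ell^{9/10})$, $d=\lfloor N\kappa^{-C_0-2}\rfloor$ and $\sigma=\kappa^{-C_0-1}$. Take an instance of Hypothesis~\ref{H2} with $\beta=1-\nu$. It has one group of $N+M$ samples for each row block and each column block, with the corresponding density $p_b$.

Sample $\F$ from its marginal law. Assign to every retained index a separate sample $X_i$ from the group of its block. Under $H_1$, define that coordinate of $u$ or $v$ to be $p_b+\sqrt{p_b(1-p_b)}\,\zeta_i$. Then $(u,v,\F)$ has the required joint law.

Let $q_b$ be the average of $\zeta_i^2$ over block $b$. Since $p_bN_b=N^{\nu+o(1)}$ and $\nu>1/2$, Chebyshev's inequality gives $\max_b|q_b-1|\le N^{-1/5}$ w.h.p. Each $q_b$ has at most $N_b+1$ possible values. We try all $\exp(N^{o(1)})$ combinations and analyze the correct one.

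On block $b$, put $x_i=\zeta_i/\sqrt{q_b}$ and $D_i=p_b(1-p_b)q_b$. Let $\Gamma_{ij}=a^2D_iD_j$ between a retained row and a retained column, and $\Gamma_{ij}=0$ otherwise. By \eqref{round} and \eqref{sub},
$$
\|\Gamma\|^2=a^4\sum_{\text{rows}}D_i^2\sum_{\text{columns}}D_j^2
\le\lambda\lambda'e^{\gamma+\gamma'}+O(\eta)+o_P(1)\le(1+\eps)^{-2}+O(\eta)+o_P(1).
$$
For small $\eta$, this is bounded away from $1$. The remaining requirements of Section~\ref{sec:sim} hold w.h.p.\ by the second fact above and the choice of $\kappa$.

Divide the samples of block $b$ by $\{(1-\sigma^2)q_b+\sigma^2\}^{1/2}$. They now have the form required by Proposition~\ref{sim}, which returns $\hat H$. Put $\bar Y_{ij}=\hat H_{ij}/\sqrt{\Gamma_{ij}}$ for retained rows and columns, and fill the other entries with fresh Gaussian noise. On the retained entries,
$$
\sqrt{\Gamma_{ij}}\,x_ix_j=a(u_i-\bar u_i)(v_j-\bar v_j),
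$$
and the right side vanishes on the other entries. Thus Proposition~\ref{center} applies, with $\T=\exp(\kappa^C)=\exp(N^{o(1)})$.

\emph{The test.} Reject $H_0$ if some listed row set $\hat A$ satisfies
$$
\Big\|\sum_{i\in\hat A,\ i\text{ retained}}X_i\Big\|>2\sqrt{nd},
$$
where the $X_i$ are the samples before rescaling. We have $n\log N=o(d)$. Under $H_0$, Gaussian concentration and a union bound over all sets of at most $n$ samples show that rejection has probability $o(1)$.

Under $H_1$, w.h.p.\ some listed set contains $cn$ planted rows, all of them retained. A planted row has $\zeta_i\ge(\kappa\rho)^{-1/2}$, and any other retained row has $\zeta_i\ge-1$. Also $\max_i|z_i|=O(\sqrt{\log N})$ w.h.p. The projection of the sum on $\theta$ is therefore at least
$$
\frac c2\,n(\kappa\rho)^{-1/2}\asymp\sqrt{nN/\kappa}\gg\sqrt{nd}.
$$
The test runs in time $\exp(d^{o(1)})$ and both of its error probabilities tend to zero. This contradicts Hypothesis~\ref{H2}. \qed

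\end{document}
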